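\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Adv}{\mathsf{Adv}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\polylog}{polylog}

\title{A Short Proof that the Quasi-Polynomial\\ Low-Degree Conjecture is False}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hopkins's \emph{low-degree conjecture} predicts that if a permutation-invariant
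distribution on $\{0,1\}^{\binom nk}$ looks uniform to polynomials of degree $D$,
then its noisy version looks uniform to algorithms running in time
$n^{D/\polylog(n)}$. Buhai, Hsieh, Jain and Kothari refuted this for every
$k\ge2$. Their distribution has zero advantage at degree $n^{1-O(\eps)}$, and
after $\eps$-noise it is detected in time $n^{O(\log^{1/(k-1)}n)}$ by
list-decoding a Reed--Solomon code.

We give a short, self-contained proof of their theorem, with no loss in degree,
running time or error probability. The distinguisher does no decoding and only
computes ranks. Its analysis needs nothing beyond counting roots of univariate
polynomials and a union bound, and it covers all $k$ at once.
\end{abstract}

\section{Introduction}

Many questions in average-case complexity ask whether an input came from a
structureless \emph{null} distribution or from a \emph{planted} one. Reductions
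between such problems are scarce, so their hardness is often judged by testing a
restricted class of algorithms against them.

\paragraph{Hardness against low-degree polynomials}
A popular choice of class, which grew out of work on the sum-of-squares hierarchy
\cite{BHKKMP16,HS17}, is the polynomials of bounded degree; see \cite{KWB19} for a
survey. Their power is measured as follows.

\begin{definition}[Low-degree advantage]
For distributions $\cP,\cQ$ on a Boolean cube, let
\[
 \Adv_{\le D}(\cP,\cQ)=\max_f\frac{\E_{\cP}f-\E_{\cQ}f}{\sqrt{\Var_{\cQ}f}},
\]
where $f$ ranges over real polynomials of degree at most $D$ with $\Var_{\cQ}f>0$.
\end{definition}

\paragraph{The Low-Degree Conjecture}
View $M\in\{0,1\}^{\binom nk}$ as a hypergraph, with one entry for each $k$-subset
of the vertex set $[n]$, and let $\cQ_n$ be the uniform distribution. A distribution
is \emph{$S_n$-invariant} if relabeling the vertices preserves it. The noise operator
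$T_\eps$ rerandomizes each entry independently with probability $\eps$. Equivalently,
it flips each entry independently with probability $\eps/2$.

\begin{conjecture}[Hopkins \cite{Hop18}, in the form studied in \cite{BHJK25}]
\label{conj}
Fix $k$ and $\eps>0$. If $\cP_n$ is $S_n$-invariant and
$\Adv_{\le D}(\cP_n,\cQ_n)=O(1)$, then time $n^{D/\polylog(n)}$ does not suffice to
tell $T_\eps\cP_n$ from $\cQ_n$ with error $o(1)$.
\end{conjecture}

\paragraph{What is known about the conjecture?}
Holmgren and Wein \cite{HW21} used codes of large dual distance to show that the
invariance assumption cannot be dropped. Buhai, Hsieh, Jain and Kothari
\cite{BHJK25} then refuted the conjecture itself for all $k\ge2$, using the
Guruswami--Sudan list decoder \cite{GS99}. Mao \cite{Mao26} later found a
counter-example with a polynomial-time rank test. His proof draws on theorems about
the bias of random polynomials and about random puncturings of Reed--Muller codes.
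His distribution fools polylogarithmic degree, so his result and that of
\cite{BHJK25} are incomparable. Positive results, including for $k=1$, appear in
\cite{HKKLMT26}.

\subsection{Our Results}

We give an elementary proof of the main theorem of \cite{BHJK25}.

\begin{theorem}[Conjecture~\ref{conj} is false \cite{BHJK25}; see Theorem~\ref{thm:main}]
\label{thm:intro}
Let $k\ge2$ and $0<\eps<1$. Some $S_n$-invariant $\cP_n$ has zero advantage against
$\cQ_n$ at degree $n^{1-O(\eps)}$, although $T_\eps\cP_n$ can be told from $\cQ_n$
with error $o(1)$ in time $n^{O(\log^{1/(k-1)}n)}$.
\end{theorem}

The formal version in \cite{BHJK25} has degree $n^{1-6\eps}$ and error
$\exp(-n^{1-O(\eps)})$ for small $\eps$. Theorem~\ref{thm:main} implies it. The
second example of that paper, which concerns eigenvalues and a non-product null, is a
separate result that we do not revisit.

\paragraph{Points on a curve}
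We keep the planting idea of \cite{BHJK25}. The entries joining a vertex to a few
\emph{anchor} vertices spell out a point of the plane $\F_q^2$, where $q=\Theta(n)$.
Under the null these points are independent and uniform. In the planted model most of
them lie on the curve $y=p(x)$, for a random polynomial $p$ of degree less than $D$.
An $n^{-O(\eps)}$ fraction of the points survives the noise.

\paragraph{Detecting the curve without finding it}
Take $t\approx\sqrt{nD}$, and send each point $(x,y)$ to the vector of monomials
$x^iy^j$ with $i<t$ and $j\le n/t$. There are more than $n$ such monomials, so random
points give a family of nearly full rank. On the curve, every one of these monomials
becomes a polynomial in $x$ of degree less than $2t$. Thus any $3t$ points of the
curve cost the family $t$ dimensions, whatever the other points are. Gaussian
elimination sees the difference.

\paragraph{Where the ideas come from}
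The planted distribution is that of \cite{BHJK25}, apart from the layout of the
entries and the treatment of repeated $x$-coordinates. The monomial vectors are, up
to the choice of exponents, the rows of the interpolation system in Sudan's decoder
\cite{Sud97}. Coppersmith and Sudan \cite{CS03} used dependencies among such rows to
decode from random errors. Attacking the low-degree conjecture by lifting to monomials
and looking for a rank deficit among the noise-free vectors is due to Mao
\cite{Mao26}, who lifts over $\F_2$. See Hair and Sahai \cite{HS26} for another rank
test on noisy codewords. What we add is that the bivariate lift over $\F_q$ makes a
rank test work at degree $n^{1-O(\eps)}$, with exponentially small error and with a
null analysis of a few lines.

\subsection{Discussion}

\paragraph{Which steps disappear?}
The main saving is the list-decoding theorem, which \cite{BHJK25} invokes as a black
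box. We do not reprove it. Even Sudan's more basic decoder must extract the factors
$Y-p(X)$ of a bivariate polynomial, whereas our test factors nothing and never learns
$p$. The probabilistic part also shrinks. In \cite{BHJK25}, the null case takes a
union bound over polynomials and submatrices, and the planted case uses McDiarmid's
inequality followed by a binomial tail bound. Here both cases follow from
Fact~\ref{fact:tail}. Finally, $k>2$ needs no separate construction.

\paragraph{Can the test be made faster?}
The search for the anchors is the only step that takes superpolynomial time. We do
not know whether degree $n^{\Omega(1)}$ can be combined with the polynomial running
time of \cite{Mao26}.

\section{Low-Degree Conjecture vs Gaussian Elimination}

Throughout, $k$ and $\eps$ are constants and $n$ is sufficiently large.

\begin{theorem}\label{thm:main}
Let $k\ge2$ and $0<\eps\le1/4$. There is an $S_n$-invariant distribution $\cP_n$ on
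$\{0,1\}^{\binom nk}$ with the following two properties.
\begin{itemize}
 \item \textbf{No low-degree advantage:} $\Adv_{\le D}(\cP_n,\cQ_n)=0$ for
 $D=\lfloor n^{1-4\eps}\rfloor$.
 \item \textbf{Detection after noise:} a deterministic algorithm $\cA$ with running
 time $n^{O(\log^{1/(k-1)}n)}$ outputs $0$ on $\cQ_n$ and $1$ on $T_\eps\cP_n$, in
 each case with probability at least $1-\exp(-n^{1-2\eps})$.
\end{itemize}
\end{theorem}

\begin{remark}[Conventions]
For $1/4<\eps<1$ we have $n^{1-4\eps}<1$, so the degree condition in
Theorem~\ref{thm:intro} is empty. One can then plant the complete hypergraph and count
edges. If the input is a symmetric tensor that also has entries with repeated indices,
leave those entries uniform and ignore them.
\end{remark}

\subsection{Preliminaries on Polynomials and Tail Bounds}

We use three standard facts and include their proofs.

\begin{fact}[Interpolation]\label{fact:interp}
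A uniformly random $p\in\F_q[X]$ of degree less than $D$ takes independent uniform
values at any $r\le D$ distinct points.
\end{fact}
\begin{proof}
Evaluation at these points is a linear map $\F_q^D\to\F_q^r$, and it is onto by
Lagrange interpolation.
\end{proof}

\begin{fact}[Schwartz--Zippel in two variables]\label{fact:zeros}
A nonzero $R\in\F_q[X,Y]$ of degree at most $t$ in each variable vanishes at a uniform
point $(x,y)\in\F_q^2$ with probability at most $2t/q$.
\end{fact}
\begin{proof}
Write $R=\sum_jR_j(X)Y^j$ and pick a nonzero $R_j$. It has at most $t$ roots. For
every other $x$, the polynomial $R(x,Y)$ is nonzero and has at most $t$ roots.
\end{proof}

\begin{fact}[Union bound]\label{fact:tail}
Let $Z_1,\dots,Z_N$ be random variables. For each $i$, let $E_i$ be an event
determined by $Z_1,\dots,Z_i$ such that $\Pr[E_i\mid Z_1,\dots,Z_{i-1}]\le\beta$
always. Then the probability that at least $s$ of the events occur is at most
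$\binom Ns\beta^s$.
\end{fact}
\begin{proof}
By the chain rule, any $s$ given events all occur with probability at most $\beta^s$.
\end{proof}

\subsection{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{the Main Theorem}}

Put $t=\lceil n^{1-2\eps}\rceil$. Since $1\le D\le n^{1-4\eps}$, we have
\begin{equation}\label{eq:params}
 n/t\;\le\;Dn/t\;\le\;t .
\end{equation}
Let $q=2^L$ be the power of two with $64n\le q<128n$, and identify $\F_q$ with
$\{0,1\}^L$. Let $\ell$ be the least positive integer with $\binom{\ell}{k-1}\ge2L$,
so that $\ell=O(\log^{1/(k-1)}n)$, and put $N=n-\ell$. Let $B_1,\dots,B_{2L}$ be the
lexicographically first $2L$ subsets of $[\ell]$ of size $k-1$.

\begin{definition}[Points of a hypergraph]
Let $M\in\{0,1\}^{\binom nk}$, and let $(a_1,\dots,a_\ell)$ be a tuple of distinct
vertices, the \emph{anchors}. The \emph{point} $(x_v,y_v)\in\F_q^2=\{0,1\}^{2L}$ of a
non-anchor vertex $v$ is the string of entries of $M$ at the $k$-sets
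\[
 \{v\}\cup\{a_i:i\in B_r\},\qquad r=1,\dots,2L .
\]
\end{definition}

Different pairs $(v,r)$ give different $k$-sets. So for fixed anchors and
$M\sim\cQ_n$, the $N$ points are independent and uniform. When $k=2$, the point of
$v$ just records which of the $2L$ anchors are adjacent to $v$.

\begin{definition}[Planted distribution $\cP_n$]\label{def:planted}
\leavevmode
\begin{enumerate}[(1)]
 \item Draw $M\sim\cQ_n$ and read off its points for the anchors $(1,\dots,\ell)$.
 Call a vertex $v>\ell$ \emph{fresh} if $x_v\ne x_u$ for all $\ell<u<v$.
 \item Draw an independent uniform $p\in\F_q[X]$ of degree less than $D$. For each
 fresh $v$, overwrite the $L$ entries that hold $y_v$ with $p(x_v)$.
 \item Relabel the vertices by a uniformly random permutation.
\end{enumerate}
\end{definition}

Step (3) makes $\cP_n$ invariant under $S_n$. The next two lemmas give the two
properties in the theorem.

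\begin{lemma}\label{lem:uniform}
Any $D$ entries of a sample from $\cP_n$ are independent uniform bits. Consequently
$\Adv_{\le D}(\cP_n,\cQ_n)=0$.
\end{lemma}

\begin{proof}
Relabeling preserves the claim, so we omit step (3). The entries holding the $x_v$ are
never changed, so they are jointly uniform. Condition on them. This fixes the set of
fresh vertices, and it suffices to show that any $D$ of the remaining entries are now
jointly uniform. Those that were not overwritten are independent uniform bits,
independent of $p$. Those that were overwritten are distinct bits of the values of $p$
at no more than $D$ distinct points, so they are jointly uniform by
Fact~\ref{fact:interp}.

It follows that every monomial of degree at most $D$ has the same mean under $\cP_n$
and $\cQ_n$.
\end{proof}

\begin{lemma}\label{lem:test}
There is a deterministic algorithm $\cA$, running in time $n^{\ell+O(1)}$, with
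\[
 \Pr_{M\sim\cQ_n}[\cA(M)=1]\le e^{-t}
 \qquad\text{and}\qquad
 \Pr_{M\sim T_\eps\cP_n}[\cA(M)=0]\le e^{-t}.
\]
\end{lemma}

\begin{proof}
Define the \emph{lift} of a point $(x,y)\in\F_q^2$ to be the vector
\[
 \phi(x,y)=\bigl(x^iy^j\bigr)_{0\le i<t,\ 0\le j\le n/t}\,.
\]
It has $t(\lfloor n/t\rfloor+1)$ coordinates, which is more than $n$ and at most $2n$.
On input $M$, do the following.
\begin{enumerate}
 \item For each tuple of anchors, compute the rank over $\F_q$ of the $N$ lifts
 $\phi(x_v,y_v)$.
 \item Output $1$ if some tuple gives rank at most $N-t$, and output $0$ otherwise.
\end{enumerate}
The field can be built by exhaustive search in polynomial time. There are at most
$n^\ell$ tuples, and each takes one Gaussian elimination. This gives the running time.

\paragraph{Null case}
Fix the anchors and reveal the points one at a time. Let $E_v$ be the event that
$\phi(x_v,y_v)$ lies in the span of the earlier lifts. The rank is $N$ minus the number
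of these events that occur.

Condition on the points before $v$. There are fewer of them than there are
coordinates, so some nonzero vector $c$ has dot product zero with all their lifts. If
$E_v$ occurs, then $c\cdot\phi(x_v,y_v)=0$ as well. That is, the nonzero polynomial
$\sum_{i,j}c_{ij}X^iY^j$ vanishes at the uniform point $(x_v,y_v)$. By
\eqref{eq:params} and Fact~\ref{fact:zeros}, this has probability at most $2t/q$.
Fact~\ref{fact:tail} now gives
\[
 \Pr[\text{rank}\le N-t]\;\le\;\binom Nt\Bigl(\frac{2t}{q}\Bigr)^{t}
 \;\le\;\Bigl(\frac{2en}{q}\Bigr)^{t}\;\le\;e^{-2t}.
\]
Since $t\ge\sqrt n$, there are at most $n^\ell\le e^t$ tuples of anchors. So $\cA$
outputs $1$ with probability at most $e^{-t}$.

\paragraph{Planted case}
Relabeling commutes with $T_\eps$ and does not affect the output of $\cA$. We may
therefore omit step (3) of Definition~\ref{def:planted} and consider the anchors
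$(1,\dots,\ell)$. Call $v$ \emph{good} if it is fresh and the noise flips none of the
$2L$ entries of its point. The observed point of a good vertex is $(x_v,p(x_v))$.

By \eqref{eq:params}, each coordinate $X^ip(X)^j$ of $\phi(X,p(X))$ has degree less
than $t+Dn/t\le2t$. Collecting powers of $X$, we get vectors $w_0,\dots,w_{2t-1}$,
depending only on $p$, such that
\[
 \phi(x,p(x))=\sum_{d=0}^{2t-1}x^d\,w_d\qquad\text{for all }x\in\F_q .
\]
So the lifts of the good vertices span at most $2t$ dimensions. If at least $3t$
vertices are good, the rank is at most $2t+(N-3t)=N-t$, and $\cA$ outputs $1$.

To count good vertices, reveal for $v=\ell+1,\dots,n$ the value $x_v$ from step (1)
together with the flips on the $2L$ entries of $v$. Whatever was revealed earlier, $v$
is good with probability at least
\[
 \delta:=(1-n/q)(1-\eps/2)^{2L}=\Theta(n^{-\eta}),
 \qquad\text{where }\eta=-2\log_2(1-\eps/2).
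\]
Strict convexity gives $2^{-\eps}<1-\eps/2$ for $0<\eps<1$. Hence $\eta<2\eps$, and so
$t\ln n=o(\delta n)$. Also $N-3t\ge n/2$. Applying Fact~\ref{fact:tail} to the events
``$v$ is not good'' with $s=N-3t$, we obtain
\[
 \Pr[\text{fewer than $3t$ vertices are good}]
 \;\le\;\binom{N}{3t}(1-\delta)^{N-3t}
 \;\le\;e^{\,3t\ln n-\delta n/2}\;\le\;e^{-t}.\qedhere
\]
\end{proof}

Since $t\ge n^{1-2\eps}$ and $\ell=O(\log^{1/(k-1)}n)$, Lemmas~\ref{lem:uniform}
and~\ref{lem:test} prove Theorem~\ref{thm:main}.

\end{document}
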